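\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{theoremmain}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Comod{\operatorname{Comod}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\sVec{\operatorname{sVec}}
\newcommand\id{\operatorname{id}}
\newcommand\pt{\mathrm{pt}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
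\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cZ{\mathcal Z}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}

\begin{document}

\title[The optimal bound for semisolvability]{The Optimal Bound for the Semisolvability of Semisimple Hopf Algebras of Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a semisimple Hopf algebra over an algebraically closed field of characteristic zero. If $\dim H<240$, then $H$ or $H^*$ has a cocycle twist which is upper or lower semisolvable. An example of dimension $240$ shows that this bound is optimal.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

A basic way to understand a semisimple Hopf algebra is to build it from finite groups by means of extensions and twists. This paper determines the first dimension in which a natural form of this procedure fails.

\emph{The base field $k$ is algebraically closed of characteristic zero.}

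\medbreak
A semisimple Hopf algebra is called \emph{trivial} if it is commutative or cocommutative. Following Montgomery and Witherspoon \cite{MW}, $H$ is \emph{lower semisolvable} if there are Hopf subalgebras $k=K_0\subseteq \dots\subseteq K_s=H$, each normal in the next, with trivial quotients $K_{i}/K_{i}K_{i-1}^+$. It is \emph{upper semisolvable} if $H^*$ is lower semisolvable. Both properties hold when $\dim H$ is a prime power \cite{Ma, MW}.

Neither property is preserved when the comultiplication is twisted by a $2$-cocycle $J\in H\otimes H$. Nikshych found a nontrivial twist of $k\mathbb A_5$ which is simple, that is, has no proper normal Hopf subalgebra other than $k$ \cite{Nk1}. Galindo and Natale found simple twists of the solvable groups $D_3\times D_3$ and $D_3\times D_5$ \cite{GN}. We say that $H$ is \emph{semisolvable up to a cocycle twist} if, for $\widetilde H=H$ or $\widetilde H=H^*$, some twist $\widetilde H^J$ is upper or lower semisolvable. Both choices of $\widetilde H$ have to be allowed; see Remark \ref{sixty}.

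Motivated by a question of Montgomery, Natale proved that this holds whenever $\dim H<60$ \cite[Theorem 1]{N1}. She later showed that the nontrivial simple semisimple Hopf algebras of dimension $60$ are the above twists of $\mathbb A_5$ and $D_3\times D_5$ and their duals \cite{N2}. In larger dimensions, the results known to us concern special factorizations of the dimension, such as $pq^2$ and $pqr$ \cite{ENO2} or certain $p^2q^2$ \cite{D}, or other properties, such as the Frobenius property below dimension $120$ \cite{DNV}. Since $k\mathbb A_5$ is itself trivial, there is no reason for $60$ to be the true bound.

\begin{question}\label{que}
What is the least dimension of a semisimple Hopf algebra which is not semisolvable up to a cocycle twist?
\end{question}

Our two main results show that the answer is $240$.

\begin{theoremmain}\label{main}
Every semisimple Hopf algebra of dimension less than $240$ is semisolvable up to a cocycle twist.
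\end{theoremmain}

\begin{theoremmain}\label{sharp}
There is a semisimple Hopf algebra $H$ of dimension $240$ such that no Hopf algebra obtained from $H$ by a finite sequence of cocycle twists and dualizations is upper or lower semisolvable.
\end{theoremmain}

Thus one twist suffices below dimension $240$, and allowing more twists does not raise the bound.

\medbreak
The proof in \cite{N1} goes through the possible algebra and coalgebra types in each dimension. Our approach uses fusion categories instead. We attach to $H$ a factorization $G=F\Gamma$ of a finite group, together with an action of $G$ on a metric group $A$. The obstruction to semisolvability lies in the intersection $F\cap\Gamma$. In most cases this intersection can be removed by a twist, and the few remaining cases lead to questions about small groups.

The construction needs $H$ to be weakly group-theoretical. This was proved in \cite{ENO2} for the dimensions $p^aq^b$, $pqr$ and $60$. Section \ref{s-mod} proves it for all dimensions less than $240$. In Section \ref{s-models} we construct the factorization, using Natale's theorem on the core \cite{N4} and the Clifford theory of Galindo \cite{Ga} and Meir and Musicantov \cite{MM}. Section \ref{s-normal} gives criteria for semisolvability. We prove Theorem \ref{main} for group-theoretical Hopf algebras in Section \ref{s-gt}. The others, which exist from dimension $36$ on \cite{Nk2}, are treated in Section \ref{s-gen}. Theorem \ref{sharp} is proved in Section \ref{s-240}. The example has the simple Hopf algebra of dimension $60$ from \cite{GN} as a composition factor, and a $3$-cocycle prevents this factor from being untwisted.

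\section*{Conventions and Notation}

Our reference for fusion categories is \cite{EGNO}. Dimensions are Frobenius--Perron dimensions, and module categories are semisimple. The \emph{rank} of a category is the number of isomorphism classes of its simple objects. We do not distinguish a Hopf algebra from its opposite or co-opposite, nor a tensor product from its reverse. This does not affect the properties under study.

We write $\ZZ_n$, $D_n$ and $\mathbb S_n$ for the cyclic group of order $n$, the dihedral group of order $2n$ and the symmetric group. The largest normal $2$-subgroup of $G$ is $O_2(G)$. The \emph{core} of a subgroup of $G$ is the largest normal subgroup of $G$ that it contains. A \emph{complement} to a subgroup $S$ in $F$ is a subgroup $F_0$ with $F=SF_0$ and $S\cap F_0=1$; neither subgroup need be normal.

\section{Integral Fusion Categories of Low Dimension}\label{s-mod}

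Fusion categories, with their braidings and spherical structures, are defined over number fields \cite{ENO1}. In this section we may therefore take $k=\mathbb C$.

\subsection{Modular categories}
Let $\cB$ be an integral non-degenerate braided fusion category of dimension $\Delta$, with its canonical spherical structure. Let $d_X$, $\theta_X$ and $s_{X,Y}$ be the dimensions, the twists and the entries of the $S$-matrix. Then $d_X^2$ divides $\Delta$. The characters of the Grothendieck ring $K(\cB)$ are the maps $\chi_X(Y)=s_{X,Y}/d_X$, and their values are cyclotomic integers. Summing over the simple objects, we have
\begin{equation}\label{orth}
\sum_Y\chi_X(Y^*)\chi_{X'}(Y)=\delta_{X,X'}\frac{\Delta}{d_X^2},
\end{equation}
\begin{equation}\label{gauss}
\sum_X d_X\theta_X\chi_Y(X)=\tau\,\theta_Y^{-1},
\end{equation}
where $\tau$ is the Gauss sum and $|\tau|^2=\Delta$. See \cite[Chapter 8]{EGNO}. The primitive idempotent belonging to $\chi_X$ is thus
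$$e_X=\frac{d_X^2}{\Delta}\sum_Y\chi_X(Y^*)\,Y.$$

Let $r$ be a prime. A simple object $X$ has \emph{$r$-defect zero} if $r\nmid\Delta/d_X^2$. In that case $e_X$ has $r$-integral coefficients. We call $X$ \emph{$r$-singular} if $r$ divides the order of $\theta_X$. We shall use the following known results.

\begin{enumerate}
\item[(F1)] If $r\mid\Delta$, then $\cB$ has an $r$-singular simple object \cite{NS}.
\item[(F2)] If $\cB$ has a simple object of prime power dimension $>1$, then it has a nontrivial symmetric subcategory. An integral braided fusion category with M\"uger center $\sVec$ and a simple object of odd prime power dimension $>1$ has a nontrivial Tannakian subcategory \cite[Section 7]{ENO2}.
\item[(F3)] Suppose that the center $\cZ(\cC)$ of a fusion category $\cC$ contains a Tannakian subcategory $\cE=\Rep G$. The de-equivariantization $\cE'_G$ of its centralizer is Witt trivial, hence of the form $\cZ(\cD)$ \cite[Section 5]{DMNO}. Moreover, $\cC$ is Morita equivalent to a $G$-extension of $\cD$ \cite[Theorem 1.3]{ENO2}.
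\end{enumerate}

\subsection{A vanishing lemma}
The next lemma is modelled on the Brauer--Nesbitt theorem that characters of defect zero vanish on singular classes. Its proof uses the rotation operators from the theory of Frobenius--Schur indicators; cf. \cite{NS}.

\begin{lemma}\label{vanish}
Suppose that $X$ has $r$-defect zero.

(i) If $Y$ is $r$-singular, then $s_{X,Y}=0$.

(ii) Assume that $r$ is odd, that the $r$-part of $\Delta$ is $r^2$, and that $\tau/\sqrt\Delta$ is an eighth root of unity. Then $X$ is not $r$-singular.
\end{lemma}

\begin{proof}
(i) Let $\Lambda$ be the ring of $r$-adic integers, and choose any embedding of $\overline\QQ$ in $\overline\QQ_r$. Let $e$ be the sum of the $e_{X'}$ over all $X'$ of $r$-defect zero. The Galois group permutes the characters of $K(\cB)$ and preserves the numbers \eqref{orth}. Hence $e$ has rational coefficients, and $e\in K(\cB)\otimes\Lambda$.

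The ring $R=e(K(\cB)\otimes\Lambda)$ splits into a product of copies of the base ring after extending scalars to the integers of a finite extension of $\QQ_r$. So $R$ is \'etale over $\Lambda$, that is, a product of unramified extensions of $\Lambda$. In particular, $R$ is spanned by elements $u$ with $u^q=u$, for a suitable power $q>1$ of $r$.

Given such a $u$ and $j\geq1$, choose an object $V$ whose class is congruent to $u$ modulo $r^j$. Then $u\equiv V^{\otimes q^j}$ modulo $r^j$.

\begin{claim}
There is a constant $c$, depending only on $\cB$, such that $r^{i-c}$ divides $\dim\Hom(Y,V^{\otimes r^i})$ for all objects $V$ and all $i\geq c$.
\end{claim}

\begin{proof}
Let $\cB$ be defined and split over the number field $E$, and put $\nu=r^i$. Consider the automorphism of $V^{\otimes\nu}$ which braids the last factor to the front and then applies $\theta_V$ to it. Its $\nu$-th power is $\theta_{V^{\otimes \nu}}$. It therefore induces an operator on $\Hom(Y,V^{\otimes\nu})$, defined over $E$, whose $\nu$-th power is the scalar $\theta_Y$. Each eigenvalue $\zeta$ is a root of unity of order divisible by $r^{i+1}$. Thus $r^i$ divides $[E(\zeta):E]\,[E:\QQ]$. If $r^c$ is the $r$-part of $[E:\QQ]$, every irreducible factor over $E$ of the characteristic polynomial has degree divisible by $r^{i-c}$.
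\end{proof}

Letting $j$ tend to infinity, we see that the coefficient of $Y$ in $u$ is zero. The same then holds for every element of $R\otimes\overline\QQ_r$, and so for $e_X$. This proves (i).

(ii) Since $\chi_X$ factors through $R$, its values lie in a number field unramified at $r$. By (i), only objects $Y$ which are not $r$-singular contribute to $\sum_Yd_Y\theta_Y\chi_X(Y)=\tau\theta_X^{-1}$. The assumptions imply that $\QQ(\tau)$ is unramified at $r$. Hence so is $\QQ(\theta_X)$, and (ii) follows because $r$ is odd.
\end{proof}

\subsection{Dimension less than 240}
We now combine Lemma \ref{vanish} with the Burnside-type argument of \cite{ENO2}.

\begin{proposition}\label{wgt}
An integral fusion category $\cC$ of dimension $N<240$ is weakly group-theoretical.
\end{proposition}

\begin{proof}
Integrality is Morita invariant \cite{ENO1}, and weakly group-theoretical categories are closed under group extensions and Morita equivalence \cite[Proposition 4.1]{ENO2}. By (F3) and induction, we may assume that $\cZ(\cC)$ has no nontrivial Tannakian subcategory. We shall show that $\cZ(\cC)$ is pointed, so that $\cC$ is pointed.

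By Deligne's theorem, every symmetric subcategory of $\cZ(\cC)$ is $\Vect$ or $\sVec$. By \cite[Proposition 2.6]{ENO2} and M\"uger's decomposition theorem, $\cZ(\cC)=\cP\boxtimes\cB$, where $\cP$ is pointed and non-degenerate, and the pointed part $\cB_{\pt}$ is $\Vect$ or $\sVec$. In the second case, let $f$ be its generator. The dimension $\Delta$ of $\cB$ divides $N^2$. The normalized Gauss sum of a center is $1$, and that of a metric group is an eighth root of unity. Hence $\tau/\sqrt\Delta$ is an eighth root of unity.

Suppose that $\cB\neq\Vect$. Let $\cB_0$ be the centralizer of $\cB_{\pt}$ in $\cB$. Its M\"uger center is $\cB_{\pt}$. It is not pointed, since otherwise $\cB$ would be integral of dimension $4$ with exactly two invertible objects. By (F2),
\begin{equation}\label{nopp}
\text{no simple object of $\cB_0$ has odd prime power dimension $>1$.}
\end{equation}

\begin{claim}\label{burn}
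Let $Y\in\cB_0$ be simple and not invertible, and let $p$ be a prime. There is a non-invertible simple $X\in\cB_0$ with $p\nmid d_X$ and $s_{X,Y}\neq0$.
\end{claim}

\begin{proof}
As $Y$ does not centralize $\cB_0$, we have $\sum_{X\in\cB_0}d_X\chi_Y(X)=0$. If $f$ is present, tensoring with it preserves the terms of this sum. It has no fixed points, because $\theta_{f\otimes X}=-\theta_X$. In both cases we get $1+\sum d_X\chi_Y(X)=0$, where $X$ runs over certain non-invertible simple objects of $\cB_0$. The claim follows because $1/p$ is not an algebraic integer.
\end{proof}

\begin{claim}\label{sing}
If $r$ is odd and the $r$-part of $\Delta$ is $r^2$, then $\cB_0$ has an $r$-singular simple object.
\end{claim}

\begin{proof}
Suppose not, and let $Y\in\cB$ be $r$-singular, by (F1). Lemma \ref{vanish} (ii) gives $r\nmid d_Y$. So some simple object $T$ has multiplicity $\mu$ prime to $r$ in $Y^{\otimes4}$. Note that $Y^{\otimes2}$ and $T$ lie in $\cB_0$.

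The three generators of the braid group act on $\Hom(T,Y^{\otimes4})$ by conjugate operators. Their squares have eigenvalues $\theta_V\theta_Y^{-2}$ with $V\in\cB_0$. The full twist is a product of twelve generators and acts by $\theta_T\theta_Y^{-4}$. Taking determinants, $\theta_Y^{-12\mu}$ and $\theta_Y^{-4\mu}$ differ by a root of unity of order prime to $r$. This is impossible, since $r\nmid8\mu$.
\end{proof}

Let $\pi$ be the set of primes dividing the dimension of some simple object of $\cB_0$. If $p\in\pi$, then $p^2\mid\Delta$, so $p\mid N$. Thus $1\leq|\pi|\leq4$.

If $|\pi|\leq2$, then Claim \ref{burn} with $p=\min\pi$ contradicts \eqref{nopp}.

Suppose that $|\pi|=3$. Since $N<2\cdot3^2\cdot5^2$, there is an odd $r\in\pi$ with $r^2\nmid N$. Choose $Y$ as in Claim \ref{sing}; it is not invertible. Apply Claim \ref{burn} with $p=\min(\pi\setminus\{r\})$. The resulting $X$ has $r\nmid d_X$, by Lemma \ref{vanish} (i). So $d_X$ is a power of the third prime, which is odd. This contradicts \eqref{nopp}.

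Suppose finally that $|\pi|=4$. Then $N=210$ and $\Delta=210^2$. If $f$ is present, take a simple $X\in\cB_0$ of even dimension. The idempotent $e_X$ is $2$-integral, and $\chi_{f\otimes X}$ agrees with $\chi_X$ up to sign on each simple object. Hence $0=\chi_{f\otimes X}(e_X)\equiv\chi_X(e_X)=1$ modulo $2$, which is absurd. So $\cB_{\pt}=\Vect$. By (F2), the dimension of every simple object other than $\mathbf 1$ has at least two prime factors.

Choose an $r$-singular object $Y_r$ for each $r\in\{2,3,5,7\}$. By Lemma \ref{vanish}, $s_{X,Y_r}=0$ when $r\mid d_X$, and $r\nmid d_{Y_r}$ when $r$ is odd. For distinct odd $r,r'$, only $X=\mathbf 1$ contributes to the Verlinde formula, and we get
$$\dim\Hom(\mathbf 1,Y_2\otimes Y_r\otimes Y_{r'})=d_{Y_2}d_{Y_r}d_{Y_{r'}}/210^2.$$
It follows that $r\mid d_{Y_2}$ for $r=3,5,7$. Hence $d_{Y_2}=105$.

Put $\chi=\chi_{Y_2}$, so that $\sum_X|\chi(X)|^2=4$. Each nonzero term is a totally positive algebraic integer, so the mean of its conjugates is at least $1$. There are therefore at most four nonzero terms. For odd $r$ we have $Y_r\neq Y_2$, and \eqref{orth} gives an $X\neq\mathbf 1$ with $s_{X,Y_2}s_{X,Y_r}\neq0$. Necessarily $d_X=105/r$. Thus $\chi$ is supported on four objects, of dimensions $1$, $15$, $21$ and $35$. Now \eqref{gauss} yields $210\leq2(1+15+21+35)$, a contradiction.
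\end{proof}

\section{Hopf Algebras and Factorizations of Groups}\label{s-models}

\subsection{Pairs of module categories}\label{pairs}
We recall some standard facts; see \cite[Section 7.12]{EGNO}. A \emph{Hopf pair} over a fusion category $\cC$ is a pair of indecomposable module categories $\cM_1,\cM_2$ such that $\Fun_\cC(\cM_1,\cM_2)$ has rank one. The actions on this category are fiber functors on $\End_\cC(\cM_1)$ and $\End_\cC(\cM_2)$. They define mutually dual semisimple Hopf algebras $H_1$ and $H_2$, of the same dimension as $\cC$, with
\begin{align*}
\End_\cC(\cM_1)&=\Comod H_1=\Rep H_2,\\
\End_\cC(\cM_2)&=\Comod H_2=\Rep H_1.
\end{align*}
Every semisimple Hopf algebra $H$ comes from the pair $(\Comod H,\Vect)$ over $\Comod H$. A Morita equivalence transports Hopf pairs without changing $H_1$ and $H_2$.

If $\cM_1$ is fixed, the possible $\cM_2$ correspond to the fiber functors on $\Rep H_2$. So varying $\cM_2$ produces exactly the twists of $H_2$. Likewise, varying $\cM_1$ produces the twists of $H_1$.

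\subsection{Models}
A \emph{model} for $H$ consists of a faithfully graded fusion category $\cC=\bigoplus_{g\in G}\cC_g$ with $\cZ(\cC_e)$ pointed, and a Hopf pair over $\cC$ such that $H$ is $H_1$ or $H_2$. Interchanging $\cM_1$ and $\cM_2$ gives another model. Each statement below therefore has a mirror image, which we use freely.

Let $(A,\theta)$ be the metric group of $\cZ(\cC_e)$, and let $\ell$ be the dimension of $\cC_e$. Thus $|A|=\ell^2$. The group $G$ acts on $A$ by isometries \cite{GNN}. Indecomposable $\cC_e$-module categories $\cN$ correspond bijectively to Lagrangian algebras in $\cZ(\cC_e)$ \cite[Section 4]{DMNO}, that is, to Lagrangian subgroups $U(\cN)$ of $A$. We have $U(g\cN)=gU(\cN)$, where $g\cN=\cC_g\boxtimes_{\cC_e}\cN$ \cite[Section 5]{ENO3}. The category $\End_{\cC_e}(\cN)$ is pointed, with group $A/U(\cN)$. Moreover,
\begin{equation}\label{rank}
\operatorname{rank}\Fun_{\cC_e}(\cN,\cN')=|U(\cN)\cap U(\cN')|.
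\end{equation}
Indeed, by Morita invariance we may take $\cN=\cC_e$. The right side is then the multiplicity of $\mathbf 1$ in the image in $\cC_e$ of the Lagrangian algebra of $\cN'$. This image is the sum of the internal endomorphism algebras of the simple objects of $\cN'$; see \cite{Sh}.

For a subgroup $L$ of $G$, put $\cC_L=\bigoplus_{g\in L}\cC_g$, and write $\Ind_L^G$ for induction of module categories from $\cC_L$ to $\cC$. Choose indecomposable $\cC_e$-summands $\cN_i$ of $\cM_i$. Let $F$ and $\Gamma$ be their stabilizers in $G$. By \cite{Ga, MM},
$$\cM_1=\Ind_F^G\cN_1,\qquad\cM_2=\Ind_\Gamma^G\cN_2.$$
The Mackey formula of \cite{MM} decomposes $\Fun_\cC(\cM_1,\cM_2)$ into nonzero summands indexed by the double cosets $Fg\Gamma$. The summand for $F\Gamma$ is $\Fun_{\cC_S}(\cN_1,\cN_2)$, where $S=F\cap\Gamma$. Hence two such induced module categories form a Hopf pair if and only if
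\begin{equation}\label{mackey}
G=F\Gamma\quad\text{and}\quad\Fun_{\cC_S}(\cN_1,\cN_2)\text{ has rank one.}
\end{equation}
We keep this notation throughout, and put
\begin{gather*}
m=[F:S]=[G:\Gamma],\qquad n=[\Gamma:S]=[G:F],\\
U_i=U(\cN_i),\qquad w=|U_1\cap U_2|,\qquad t=|S|/w.
\end{gather*}
The group $F$ stabilizes $U_1$, the group $\Gamma$ stabilizes $U_2$, and
\begin{equation}\label{dim}
\dim H=\ell\,m\,n\,|S|.
\end{equation}

A model is \emph{pointed} if $\ell=1$. The group-theoretical Hopf algebras are those with a pointed model. In this case $\cC=\Vect_G^\omega$, and $\cN_1,\cN_2$ are given by $2$-cochains $\alpha,\beta$ trivializing $\omega$ on $F$ and $\Gamma$. The second condition in \eqref{mackey} says that $\alpha/\beta$ is a non-degenerate $2$-cocycle on $S$ \cite{O}. So $|S|$ is a square, and $S$ is not cyclic unless $S=1$. If $F=G$, then $H_2=(kG)^J$, where $J\in kS\otimes kS$ is the twist defined by this cocycle. Every twist of $kG$ arises in this way \cite{Mv, EG}.

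\subsection{Change of model}
The following lemma makes explicit the criterion of \cite{GNN, MM} for a graded category to be group-theoretical.

\begin{lemma}\label{point}
Suppose that $U_1$ is $G$-stable. Then there is a pointed model with the same Hopf algebras $H_1,H_2$, whose groups $G',F',\Gamma',S'$ satisfy:

(i) $G'$ is an extension of $G$ by the $G$-module $V=A/U_1$;

(ii) $F'$ maps isomorphically onto $F$, and $\Gamma'$ maps onto $\Gamma$ with kernel of order $\ell/w$;

(iii) $|S'|=t$.
\end{lemma}

\begin{proof}
Let $\cM=\Ind_1^G\cN_1$. The Morita equivalent category
$$\cC'=\End_\cC(\cM)=\bigoplus_{g\in G}\Fun_{\cC_e}(\cN_1,g\cN_1)$$
is $G$-graded. By \eqref{rank} its rank is $\ell|G|$, which is its dimension. So $\cC'$ is pointed, and its group $G'$ satisfies (i).

The category $\cM_i$ is transported to $\Fun_\cC(\cM,\cM_i)=\Fun_{\cC_e}(\cN_1,\cM_i)$. This is a sum of blocks $\Fun_{\cC_e}(\cN_1,g\cN_i)$, indexed by the cosets of $F$ or of $\Gamma$. Each block is indecomposable over $\End_{\cC_e}(\cN_1)$, so $V$ is transitive on its simple objects. Let $F'$ and $\Gamma'$ be the stabilizers of simple objects in the blocks with $g=e$. These blocks have ranks $\ell$ and $w$, which gives (ii). Finally, $|S'|=|F'||\Gamma'|/|G'|=t$.
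\end{proof}

In any model, $(\cN_1,\cN_2)$ is a Hopf pair over $\cC_S$, and $U_1$ is $S$-stable. Applying the lemma to this pair, we see that
\begin{equation}\label{square}
t\text{ is the square of an integer.}
\end{equation}

We call a model \emph{reduced} if $A$ has no nonzero $G$-stable isotropic subgroup.

\begin{lemma}\label{reduced}
Every semisimple Hopf algebra $H$ of dimension less than $240$ has a reduced model.
\end{lemma}

\begin{proof}
Let $\cE=\Rep G$ be a Tannakian subcategory of $\cZ(\Comod H)$ of the largest possible dimension. By definition, $\cE'_G$ is the core of this braided category. The core of an integral weakly group-theoretical braided fusion category is pointed \cite[Theorem 1.1]{N4}. So Proposition \ref{wgt} and (F3) provide a model $\cC$ with group $G$.

The equivariantization $\cZ(\cC_e)^G$ is a braided subcategory of $\cZ(\cC)$ \cite{GNN}. If $I\subseteq A$ is $G$-stable and isotropic, its equivariantization is a Tannakian subcategory of dimension $|G||I|$. Hence $I=0$.
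\end{proof}

\section{Normal Hopf Subalgebras}\label{s-normal}

In this section we fix a model for $H$.

\subsection{Criteria for semisolvability}
Let $F\subseteq G_1\subseteq G$ be a subgroup. Then $(\Ind_F^{G_1}\cN_1,\cM_2)$ is a Hopf pair over $\cC_{G_1}$. Its subgroups are $F$ and $\Gamma\cap G_1$, and $S$, $U_1$, $U_2$ are unchanged. We call it the \emph{restriction} of the model to $G_1$, and denote its Hopf algebras by $K_1$ and $K_2$.

\begin{lemma}\label{restrict}
$K_1$ is a Hopf subalgebra of $H_1$. If $G_1$ is normal in $G$, then $K_1$ is normal in $H_1$, with quotient $k[G/G_1]$. Consequently, if $G_1$ is subnormal and $K_1$ is lower semisolvable, then $H_1$ is lower semisolvable.
\end{lemma}

\begin{proof}
Write $\cN_1$ as the category of modules over an algebra $R\in\cC_F$. Then $\Comod H_1$ and $\Comod K_1$ are the categories of $R$-bimodules in $\cC$ and in $\cC_{G_1}$. Both fiber functors come from the action on the $R$-modules in $\cM_2$. Hence $K_1\subseteq H_1$.

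If $G_1$ is normal, the first category is faithfully graded by $G/G_1$, and the second is its trivial component. This grading gives a cocentral surjection $H_1\to k[G/G_1]$ with coinvariants $K_1$; see \cite[Section 3]{GNk}.
\end{proof}

\begin{proposition}\label{exact}
If $S=1$, then $H_1$ is lower semisolvable.
\end{proposition}

\begin{proof}
Restrict to $G_1=F$. The restricted model has subgroups $F$ and $1$. By the mirror image of Lemma \ref{restrict}, $K_2$ has a normal Hopf subalgebra with quotient $kF$ and with comodule category $\End_{\cC_e}(\cN_2)$. This category is pointed, so $K_2$ is an extension of two group algebras. Its dual $K_1$ is therefore lower semisolvable. It remains to show that $K_1$ is normal in $H_1$, with quotient $k\Gamma$.

The restriction functor $\Rep H_1\to\Rep K_1$ is the forgetful functor
$$\End_\cC(\cM_2)\to\End_{\cC_F}(\cM_2).$$
Over $\cC$ we have $\cM_2=\Ind_\Gamma^G\cN_2$, and over $\cC_F$ we have $\cM_2=\Ind_1^F\cN_2$. On the fusion subcategories of endofunctors preserving $\cN_2$, our functor is thus the forgetful functor
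$$\End_{\cC_\Gamma}(\cN_2)\to\End_{\cC_e}(\cN_2).$$
Its source is the $\Gamma$-equivariantization of its target \cite{MM}. So the source contains $\Rep\Gamma$, which is sent to $\Vect$ by the usual fiber functor.

We obtain a surjective Hopf algebra map $H_1\to k\Gamma$ which restricts to the counit on $K_1$. Its coinvariants contain $K_1$ and have dimension $\ell|F|=\dim K_1$. They therefore equal $K_1$, as required.
\end{proof}

\begin{corollary}\label{criteria}
(i) If $w=1$ and $S$ has a complement in $F$ or in $\Gamma$, then $H$ is semisolvable up to a cocycle twist.

(ii) If $t=1$ and $F$ lies in a subnormal subgroup $G_1$ which stabilizes $U_1$, then $H_1$ is lower semisolvable. In particular, $H$ is upper or lower semisolvable if $t=1$ and one of $F$, $\Gamma$ is subnormal.
\end{corollary}

\begin{proof}
(i) Let $\Gamma_0$ be a complement in $\Gamma$, say. Then $G=F\Gamma_0$ and $F\cap\Gamma_0=1$. By \eqref{rank} and \eqref{mackey}, $(\cM_1,\Ind_{\Gamma_0}^G\cN_2)$ is a Hopf pair. Its second Hopf algebra is a twist of $H_2$, and is upper semisolvable by Proposition \ref{exact}.

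(ii) Restrict to $G_1$, and apply Lemma \ref{point}, Proposition \ref{exact} and Lemma \ref{restrict}.
\end{proof}

\subsection{Abelian normal subgroups}
\emph{In the rest of this section the model is pointed.}

Let $M$ be an abelian normal subgroup of $G$ contained in $F$. Since $\omega$ is trivial on $M$, the center of $\Vect_M^\omega$ is pointed. Regarding $\cC$ as graded by $G/M$, we obtain a new model, the \emph{coarsening along $M$}. Its subgroups are $F/M$ and $\Gamma M/M$, and their intersection is $SM/M$. Applying Lemma \ref{point} to it gives a Morita equivalence of the kind studied in \cite{Nd}.

Let $\Omega$ be the $G$-set of equivalence classes of $\Vect_M^\omega$-module categories of rank one. It has $|H^2(M,k^\times)|$ elements, and it contains the $F$-fixed class $[\cN_1]$.

\begin{lemma}\label{abelian}
(i) Suppose that $G$ fixes $[\cN_1]$, as it does when $M$ is cyclic. Then $H$ has a pointed model with $|F'|=|F|/|M|$ and $|S'|\leq[S:S\cap M]$.

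(ii) Suppose that $[S:S\cap M]\leq2$, and that $|M|\leq4$ or $F=G$. Then $H_1$ is lower semisolvable.
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{point} for the coarsening. In (ii), the coarsening has $t=1$, by \eqref{square}. The stabilizer of $[\cN_1]$ contains $F$. It has index at most $2$, because $|\Omega|\leq2$ or $F=G$. Now use Corollary \ref{criteria} (ii).
\end{proof}

The automorphism group of a group of order $9$ is $\ZZ_6$ or $GL_2(\mathbb F_3)$. Neither contains $\ZZ_4\times\ZZ_2$.

\begin{lemma}\label{72}
Suppose that $G=R\rtimes P$, where $|R|=9$ and $P\simeq\ZZ_4\times\ZZ_2$, and that $S$ is a subgroup of order $4$ in $P$. Then $H_1$ is lower semisolvable.
\end{lemma}

\begin{proof}
Some involution $z\in P$ acts trivially on $R$, and so is central in $G$. As $S$ is not cyclic, $z\in S$. Apply Lemma \ref{abelian} (ii) with $M=\langle z\rangle$.
\end{proof}

\subsection{Subnormal factors}
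Below, $p$ and $q$ are distinct primes.

\begin{lemma}\label{groups}
Let $L$ be a group of order $2^bq<240$, $q$ odd, with no normal Sylow subgroup. Put $O=O_2(L)$. Then either $q=3$ and $L/O\simeq\mathbb S_3$, or $|L|=160$ and an element of order $5$ acts irreducibly on $O\simeq\ZZ_2^4$.
\end{lemma}

\begin{proof}
The group $L/O$ is solvable. Its Fitting subgroup has order $q$ and is self-centralizing. As $|L/O|$ is even, $L/O$ contains $D_q$. An element of order $q$ acts nontrivially on $O$, since otherwise the Sylow $q$-subgroup would be normal. Hence $D_q$ acts faithfully on the Frattini quotient of $O$. If $q\geq5$, then $|O|\leq16$, and $D_q$ embeds in $GL_4(\mathbb F_2)\simeq\mathbb A_8$. This forces $q=5$ and $O\simeq\ZZ_2^4$.
\end{proof}

\begin{lemma}\label{subnormal}
Suppose that $F$ is subnormal in $G$, and that one of the following holds:

(a) $F$ is a $p$-group;

(b) $|F|=p^bq$ and $F$ has a normal Sylow $q$-subgroup;

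(c) $|F|=p^bq\leq96$ and $p=2$.

\noindent Then $H_1$ is lower semisolvable.
\end{lemma}

\begin{proof}
By Lemma \ref{restrict} we may assume that $G=F$. We show by induction that $(kG)^J$ is upper semisolvable for every group $G$ on the list and every twist $J$. The list is closed under quotients. We may take $J\in kS\otimes kS$ with $|S|$ a square, so that $S$ lies in a Sylow $p$-subgroup $P$. We may also assume that $S\neq1$.

Suppose that $P$ centralizes a normal subgroup $M\neq1$. Then $kM$ is a cocommutative normal Hopf subalgebra of $(kG)^J$, and the quotient is a twist of $k[G/M]$. Induction applies. So we may assume that $Z(G)=1$ and that $P$ is not normal.

If the Sylow $q$-subgroup were normal, $P$ would act faithfully on it. Then $P$ and $S$ would be cyclic, which is impossible. We are thus in case (c), and Lemma \ref{groups} gives $G/O\simeq\mathbb S_3$ with $|O|\leq16$. The commutator subgroup of a $2$-group of order at most $16$ is cyclic. If $[O,O]\neq1$, its involution would be central in $G$. Hence $O$ is abelian, and Lemma \ref{abelian} (ii) applies with $M=O$.
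\end{proof}

\section{Group-Theoretical Hopf Algebras}\label{s-gt}

\begin{proposition}\label{gt}
Theorem \ref{main} holds for group-theoretical Hopf algebras.
\end{proposition}

The proof occupies this section. Suppose that $H$ is a counterexample, of dimension $N<240$. Then $N$ is not a prime power. Choose a pointed model for $H$ with $|S|$ as small as possible. By Corollary \ref{criteria} (i),
\begin{equation}\label{nocomp}
S\text{ has no complement in }F\text{ and none in }\Gamma.
\end{equation}
In particular, $S\neq1$ and $m,n\geq2$. So $|S|\in\{4,9,16,25,36,49\}$.

\subsection{Reduction of the problem}

\begin{lemma}\label{red-gt}
$S$ is a $p$-group for some prime $p$, and $p$ divides both $m$ and $n$. Moreover, either $p=3$ and $N=162$, or $p=2$ and $N$ is $144$ or of the form $2^bq$.
\end{lemma}

\begin{proof}
Suppose that $|S|=36$. Then $(N,[G:S])$ is $(144,4)$ or $(216,6)$. In both cases $N\nmid[G:S]!$, so $S$ contains a minimal normal subgroup $M$ of $G$. It is abelian of order $2$, $3$, $4$ or $9$, and so $|\Omega|\leq3$. The groups $F$ and $\Gamma$ fix the points $[\cN_1]$ and $[\cN_2]$ of $\Omega$, respectively. Their images in the symmetric group of $\Omega$ thus have order at most $2$. The product of these images is a group, so one contains the other. Hence $G$ fixes $[\cN_1]$ or $[\cN_2]$. By Lemma \ref{abelian} (i), this contradicts the minimality of $|S|$. So $S$ is a $p$-group.

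Suppose that $F$ is not solvable. As $|F|<120$, we have $F\simeq\mathbb A_5$, $|S|=4$ and $n\in\{2,3\}$. If $n=3$, a Sylow $3$-subgroup of $\Gamma$ is a complement to $S$. If $n=2$, then $G$ is $\mathbb S_5$ or $\mathbb A_5\times\ZZ_2$. Its Sylow $2$-subgroup $\Gamma$ contains an involution outside $F$, which generates a complement. Both cases contradict \eqref{nocomp}.

So $F$ is solvable, and likewise $\Gamma$. By Hall's theorem and \eqref{nocomp}, $S$ is a Sylow subgroup of neither. Thus $p$ divides $m$ and $n$, and $p^4\mid N$. The list of values of $N$ follows.
\end{proof}

When $|S|=4$, Lemma \ref{abelian} (ii) shows that
\begin{equation}\label{small}
\begin{gathered}
M\cap S=1\text{ for every normal subgroup $M$ of $G$}\\
\text{of order at most $4$ contained in $F$ or in $\Gamma$.}
\end{gathered}
\end{equation}

\subsection{Dimension $p^bq$}
Suppose that $N\neq144$, so that $N=p^bq$. By symmetry we may assume that $F$ is a $p$-group and that $\Gamma$ contains an element $x$ of order $q$.

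\begin{lemma}\label{three}
We have $p=2$, $q=3$, $G/O_2(G)\simeq\mathbb S_3$ and $|S|=4$. The pair $(m,n)$ is $(4,6)$, $(4,12)$ or $(8,6)$.
\end{lemma}

\begin{proof}
If $G$ has a normal Sylow $p$-subgroup, then $F$ is subnormal. If it has a normal Sylow $q$-subgroup, then $\Gamma$ is subnormal. Lemma \ref{subnormal} excludes both cases. In particular $N\neq162$, so $p=2$ and Lemma \ref{groups} applies.

If $N=160$, then $8$ divides $|\Gamma|$, so $\Gamma$ meets $O_2(G)$ nontrivially. By irreducibility it contains $O_2(G)$, and $m=2$. But $m=2$ is excluded in all cases by Lemma \ref{subnormal} (c), applied to $\Gamma$. Therefore $q=3$, $m\geq4$ and $6\mid n$. The lemma follows from $N=mn|S|\leq192$.
\end{proof}

Put $O=O_2(G)$. It acts trivially on the chief factors of $G$ which are $2$-groups. These are thus simple $\mathbb F_2\mathbb S_3$-modules, of order $2$ or $4$.

\begin{lemma}\label{m4}
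The case $m=4$ is impossible.
\end{lemma}

\begin{proof}
Let $D$ be the core of $\Gamma$, so that $G/D$ is a transitive subgroup of $\mathbb S_4$. It is not a $2$-group, because $\Gamma$ is not subnormal, by Lemma \ref{subnormal} (c). Hence $D$ is a $2$-group. Since $G/O\simeq\mathbb S_3$, we get $G/D\simeq\mathbb S_4$ and $G=O\Gamma$.

As $|F|=16$, the group $F\cap D=S\cap D$ is nontrivial. By \eqref{small}, $|D|\neq4$. So $|D|=8$ and $|\Gamma|=48$.

Suppose that $D$ contains a normal subgroup $M$ of $G$ of order $4$. By \eqref{small}, $M\langle x\rangle$ is a complement to $S$ in $\Gamma$, against \eqref{nocomp}. So there is no such $M$. It follows that $D$ contains a central involution $z$ of $G$, and that $D/\langle z\rangle$ is a chief factor. By \eqref{small}, $z\notin F$.

The group $S\cap D$ contains an involution other than $z$, and $x$ permutes the nontrivial cosets of $\langle z\rangle$ in $D$ transitively. Hence $D$ is elementary abelian. Its subgroup $[D,x]$ has order $4$ and is normal in $\Gamma$, but not in $G=O\Gamma$. So $O$ does not centralize $D$. The commutator therefore defines a nonzero $G$-invariant pairing
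$$O/D\times D/\langle z\rangle\to\langle z\rangle.$$
It is non-degenerate, as both factors are simple modules.

Now $[F\cap O,F\cap D]\subseteq F\cap\langle z\rangle=1$. Thus the image of $F\cap O$ in $O/D$ is orthogonal to the subgroup $F\cap D$ of $D/\langle z\rangle$. This gives $|F\cap O|\leq4$. But $F\cap O$ has index at most $2$ in $F$, a contradiction.
\end{proof}

\begin{lemma}
The case $m=8$ is impossible.
\end{lemma}

\begin{proof}
Here $|G|=192$, $|F|=32$ and $|\Gamma|=24$. Since $192\nmid6!$, the group $F$ contains a minimal normal subgroup $M$ of $G$. It has order $2$ or $4$ and is centralized by $O$. By \eqref{small}, $M\cap\Gamma=1$.

If $|M|=2$, Lemma \ref{abelian} (i) gives a pointed model with $|F'|=16$ and, by minimality, $|S'|=4$. Lemmas \ref{three} and \ref{m4} apply to that model and exclude it.

Suppose that $|M|=4$. Then $G_1=M\Gamma$ has index $2$ in $G$. Every group of order $24$ other than $SL_2(\mathbb F_3)$ has a normal subgroup of order $4$. Since $\Gamma$ contains $S\simeq\ZZ_2^2$, it has such a subgroup $M_1$. Both $M_1$ and $S$ lie in a Sylow subgroup of order $8$, so $M_1\cap S\neq1$.

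The image of $\Gamma$ in $G/O$ has order $3$ or $6$. Hence $M_1\subseteq O$, and $M$ centralizes $M_1$. Thus $M_1$ is normal in $G_1$. Restrict to $G_1\supseteq\Gamma$, and use the mirror images of Lemmas \ref{abelian} (ii) and \ref{restrict}. They show that $H_2$ is lower semisolvable, a contradiction.
\end{proof}

\subsection{Dimension $144$}
It remains to consider $N=144$. By Lemma \ref{red-gt}, $|S|=4$, and we may assume that $(m,n)$ is $(2,18)$ or $(6,6)$.

Let $O=O_2(G)$ and let $R$ be a Sylow $3$-subgroup. The Fitting subgroup of $G/O$ is a self-centralizing $3$-group. It cannot have order $3$, since $9$ divides $|G/O|$. So $OR$ is normal in $G$, and the $2$-subgroups of $G/O$ embed in $\Aut R$.

\begin{lemma}
The case $(m,n)=(2,18)$ is impossible.
\end{lemma}

\begin{proof}
By \eqref{nocomp}, the group $F$, of order $8$, has no involution outside $S$. Hence $F\simeq\ZZ_4\times\ZZ_2$. This group does not embed in $G/O$, so $S\cap O\neq1$.

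Let $M$ be the center of $O\cap\Gamma$. If $|O\cap\Gamma|\leq4$, then $M=O\cap\Gamma$. Otherwise $O\cap\Gamma$ is the unique Sylow $2$-subgroup of $\Gamma$, and $S$ is normal in it. In both cases $M\cap S\neq1$. Restrict to the normal subgroup $\Gamma$. The mirror images of Lemmas \ref{abelian} (ii) and \ref{restrict} show that $H_2$ is lower semisolvable.
\end{proof}

\begin{lemma}
The case $(m,n)=(6,6)$ is impossible.
\end{lemma}

\begin{proof}
Both $F$ and $\Gamma$ have order $24$. Choose elements $x\in F$ and $y\in\Gamma$ of order $3$.

Suppose first that $R$ is normal. Then $F=\langle x\rangle\rtimes P$, where $P\supseteq S$ has order $8$. An involution $u\in P\setminus S$ would give a complement $\langle x,u\rangle$. So $P\simeq\ZZ_4\times\ZZ_2$. Restrict to the subgroup $RF=R\rtimes P$, of index $2$. Lemmas \ref{72} and \ref{restrict} give a contradiction.

So $R$ is not normal, and it does not centralize $O$. Since $G=F\Gamma$, the images of $x$ and $y$ generate $OR/O$. They cannot both centralize $O$, for then the centralizer of $O$ in $OR$ would be normal of $2$-power index, and would contain $R$. By symmetry we may assume that $Q=[O,x]\neq1$.

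The indices $[O:O\cap F]$ and $[O:O\cap\Gamma]$ divide $6$, so they are at most $2$. In particular $Q\subseteq F$. If $|O|=16$, then $F$ has index $2$ in the normal subgroup $O\langle x\rangle$, which is excluded by Lemma \ref{subnormal} (c). Hence $|O|\leq8$. As $O$ has an automorphism of order $3$, it is elementary abelian or quaternion. In the quaternion case, $Q=O$ would be the Sylow $2$-subgroup of $F$ and could not contain $S$.

Thus $O$ is elementary abelian and $|Q|=4$. The image of $OR$ in $\Aut O$ has order $3$, so $Q=[O,OR]$ is normal in $G$. Finally, $Q\cap S=Q\cap\Gamma$ has index at most $2$ in $Q$. This contradicts \eqref{small}.
\end{proof}

This completes the proof of Proposition \ref{gt}. \qed

\section{The General Case}\label{s-gen}

Suppose that $H$ is a counterexample to Theorem \ref{main}, of dimension $N$. Choose a reduced model, by Lemma \ref{reduced}. Proposition \ref{gt} gives $A\neq0$. So neither $U_1$ nor $U_2$ is $G$-stable, and $m,n\geq2$. By Proposition \ref{exact} and Corollary \ref{criteria}, we have $S\neq1$, and
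\begin{equation}\label{c1}
\text{if $w=1$, then $S$ has no complement in $F$ or $\Gamma$;}
\end{equation}
\begin{equation}\label{c2}
\text{if $t=1$, then neither $F$ nor $\Gamma$ is subnormal, so $m,n\geq3$.}
\end{equation}

\subsection{Reduction of the problem}
A non-degenerate metric group of order $p^2$ has at most two Lagrangian subgroups.

\begin{lemma}\label{ell}
Either $\ell=4$, or $\ell=8$, $|S|=2$ and $\{m,n\}$ is $\{3\}$ or $\{3,4\}$.
\end{lemma}

\begin{proof}
Suppose that the $p$-part of $A$ has order $p^2$. Each of $F$ and $\Gamma$ fixes one of its Lagrangian subgroups, and hence all of them. Then so does $G=F\Gamma$, which is impossible in a reduced model. So each prime dividing $\ell$ divides it at least twice. By \eqref{dim}, $8\ell\leq N$. Hence $\ell\in\{4,8,9,16,25,27\}$.

Recall that $|S|=wt$, where $w\mid\ell$ and $t$ is a square. Assume that $\ell\geq8$, so that $mn|S|\leq29$ and $t\in\{1,4\}$.

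If $t=1$, then $mn\geq9$ by \eqref{c2}. Thus $\ell w\leq26$ with $w>1$. This forces $\ell=8$, $w=2$ and $mn\leq14$, as in the statement.

If $t=4$, then $w=1$ and $mn\leq7$. If $m$ or $n$ were $3$, a subgroup of order $3$ would be a complement to $S$. So $m=n=2$ and $N=16\ell$. As $N$ is not a prime power, $\ell=9$. Restrict to the normal subgroup $F$ and apply Lemma \ref{point}. We get a pointed model with $G'=V\rtimes F'$, $|V|=9$, $F'\simeq F$ and $S'\simeq\ZZ_2^2$. By \eqref{c1}, $F$ has at most three involutions, so $F'\simeq\ZZ_4\times\ZZ_2$. Lemmas \ref{72} and \ref{restrict} give a contradiction.
\end{proof}

In particular, $A$ is a $2$-group.

\begin{lemma}\label{o2}
Let $Q$ be a normal subgroup of $G$ which acts on $A$ through a $2$-group. Then $[A:A^Q]\leq2$, and the image of $Q$ in $\Aut A$ has order at most $2$.
\end{lemma}

\begin{proof}
Let $Y=[A,Q]=(A^Q)^\perp$, and assume that $Y\neq0$. Then $Y^Q\neq0$, and $Y^Q$ is orthogonal to $Y$. So $\theta$ restricts to a character $Y^Q\to\{\pm1\}$. Its kernel is $G$-stable and isotropic, hence zero. Thus $Y^Q=\{0,f\}$, with $\theta(f)=-1$.

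For $v\in Y$ we have $\theta(v+f)=-\theta(v)$. So if $v$ is fixed by $Q$ modulo $f$, it is fixed by $Q$. Hence $Q$ has no nonzero fixed point on $Y/Y^Q$, and $Y=Y^Q$. It follows that $[A:A^Q]=2$, and that the image of $Q$ embeds in $\Hom(A/A^Q,Y)$.
\end{proof}

\begin{lemma}
The case $\ell=8$ is impossible.
\end{lemma}

\begin{proof}
By symmetry we may assume that $m=3$, so that $|F|=6$.

If $n=4$, then $|G|=24$. By \eqref{c2}, $G$ has no normal Sylow subgroup, so $G\simeq\mathbb S_4$. By Lemma \ref{o2}, its minimal normal subgroup $Q\simeq\ZZ_2^2$ is not faithful on $A$. It therefore acts trivially, and $G=QF$ stabilizes $U_1$. This is a contradiction.

If $n=3$, then $|G|=18$. Elements $x\in F$ and $y\in\Gamma$ of order $3$ commute, and $G=\langle x\rangle\Gamma=F\langle y\rangle$. Since $U_2$ is not $G$-stable, $x$ acts nontrivially on $A$. As $A/U_1$ is dual to $U_1$, it acts nontrivially on $U_1$. Hence $|[U_1,x]|=4$, $|U_1^x|=2$ and $|A^x|=4$.

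The metric group $A^x$ is non-degenerate, being the orthogonal complement of $[A,x]$. The element $y$ permutes its at most two Lagrangian subgroups, so it fixes $U_1^x$. So does $F$, which normalizes $\langle x\rangle$. Thus $U_1^x$ is $G$-stable, a contradiction.
\end{proof}

\subsection{The case $\ell=4$}
The split quadratic space of dimension $4$ over $\mathbb F_2$ has six Lagrangian subspaces. They form two families of three. Distinct members of one family meet trivially, and members of different families meet in a line.

\begin{lemma}\label{split}
$A$ is the split quadratic space $\mathbb F_2^4$, and $G$ preserves both families. Moreover $|S|=w=2$. After interchanging $\cM_1$ and $\cM_2$ if necessary, $|F|=6$ and the elements of order $3$ in $F$ act nontrivially on $A/U_1$.
\end{lemma}

\begin{proof}
If $G$ acted through a $2$-group, Lemma \ref{o2} would give $U_1\cap A^G\neq0$, which is impossible. So the image of $F$ or of $\Gamma$, say of $F$, contains an element $x\neq1$ of odd order. It acts nontrivially on $U_1$. Hence $U_1\simeq\ZZ_2^2$, and $x$ has order $3$ and no nonzero fixed point on $A$. Then $A$ is $\ZZ_2^4$ or $\ZZ_4^2$. In the second case $U_1=2A$ would be $G$-stable, so $A\simeq\ZZ_2^4$. Now $\theta^2$ is an $x$-invariant character of $A$, and is therefore trivial. Thus $A$ is a quadratic space over $\mathbb F_2$. It is split because it contains $U_1$.

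Each of $F$ and $\Gamma$ fixes a Lagrangian subspace, so $G$ preserves both families. It has no fixed point in them, so it is transitive on each. If $U_1$ and $U_2$ were in the same family, $G=F\Gamma$ would act on that family through a $2$-group. So they are in different families, and $w=2$.

Since $G=F\Gamma$, the group $F$ is transitive on the family of $U_2$. As $S$ fixes $U_2$, we get $3\mid m$. Likewise $3\mid n$. Now $N=8tmn<240$ forces $t=1$, and $m=3$ or $n=3$. Say $m=3$. An element of order $3$ in $F$ moves $U_2$. It thus acts nontrivially on $A$, and hence on $A/U_1$.
\end{proof}

We need the following standard fact; see \cite{GMN} for the abelian case.

\begin{lemma}\label{detect}
Let $P$ be $\ZZ_2^3$ or $D_4$. A class in $H^3(P,k^\times)$ which is trivial on every cyclic subgroup is trivial.
\end{lemma}

\begin{proof}
For $P=\ZZ_2^3$, the group $H^3(P,k^\times)$ has order $2^7$. If $\lambda,\mu,\nu$ is a basis of $\Hom(P,\mathbb F_2)$, the class $(-1)^{\lambda\cup\mu\cup\nu}$ is nontrivial on exactly one subgroup of order $2$. Each of the seven such subgroups occurs in this way. So restriction to these subgroups is onto $\ZZ_2^7$, and hence is injective.

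For $P=D_4$, the group $H^3(P,k^\times)\simeq H^4(P,\ZZ)$ has order $16$. Restrict it to the rotation subgroup and to two non-conjugate reflection subgroups. The second Chern class of the two-dimensional irreducible representation gives a generator on the rotation subgroup. The squares of the first Chern classes of the linear characters vanish there, and take all four possible pairs of values on the reflection subgroups. So restriction is onto $\ZZ_4\times\ZZ_2\times\ZZ_2$, and hence is injective.
\end{proof}

\begin{lemma}\label{family}
In the situation of Lemma \ref{split}, $F$ acts trivially on the family of $U_1$.
\end{lemma}

\begin{proof}
Restrict the model to $F$ and apply Lemma \ref{point}. We obtain a pointed model $\Vect_{G'}^\omega$ with $G'=V\rtimes F'$, where $V=A/U_1$ and $F'\simeq F$. Moreover
$$|\Gamma'|=4,\qquad|\Gamma'\cap V|=2,\qquad F'\cap\Gamma'=1.$$
If $F\simeq\mathbb S_3$, then $G'\simeq\mathbb S_4$. Here $\Gamma'$ is a regular subgroup other than $V$, so it is cyclic. If $F\simeq\ZZ_6$, then $G'\simeq\langle z\rangle\times\mathbb A_4$, where $z\in F'$ is an involution. Here $\Gamma'$ contains elements $v$ and $zv'$ with $v,v'\in V\setminus\{1\}$.

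In both cases every cyclic $2$-subgroup of $G'$ is conjugate to a subgroup of $F'$ or $\Gamma'$. The class $\omega$ is trivial on $F'$ and $\Gamma'$. Let $P$ be the preimage of $S$ in $G'$; it is $D_4$ or $\ZZ_2^3$. By Lemma \ref{detect}, $\omega$ is trivial on $P$.

Consequently $\Vect_P^\omega=\End_{\cC_S}(\Ind_1^S\cN_1)$ has a module category of rank one. By Morita equivalence, there is a $\cC_S$-module category $\cN_3$ such that $\Fun_{\cC_e}(\cN_1,\cN_3)$ has rank one. Then $\cN_3$ is indecomposable over $\cC_e$. The subgroup $U(\cN_3)$ is $S$-stable and meets $U_1$ trivially, by \eqref{rank}.

So $S$ fixes two members of the family of $U_1$, and hence all three. The elements of order $3$ in $F$ fix $U_1$, so they also fix all three.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
We have shown that a counterexample has a model as in Lemma \ref{split}. Let $G_1$ be the kernel of the action of $G$ on the family of $U_1$. It is normal in $G$ and stabilizes $U_1$. By Lemma \ref{family}, it contains $F$. Since $t=1$, Corollary \ref{criteria} (ii) shows that $H_1$ is lower semisolvable. This contradiction proves the theorem.
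\end{proof}

\section{Dimension $240$}\label{s-240}

\subsection{The example}
Let
$$P=\langle a\rangle\times\langle b\rangle\times\langle c\rangle\simeq\ZZ_4\times\ZZ_2\times\ZZ_2,\qquad G=\ZZ_{15}\rtimes P.$$
Here $a$ acts faithfully on $\ZZ_5$ and trivially on $\ZZ_3$, the element $b$ inverts $\ZZ_3$ and fixes $\ZZ_5$, and $c$ acts trivially. Thus $|G|=240$. Consider the subgroups
$$P_1=\langle a,b\rangle,\qquad P_2=\langle ac,b\rangle,\qquad P_0=P_1\cap P_2=\langle a^2,b\rangle.$$
For $g=a^ib^jc^l$ with $0\leq i\leq3$, define elements of $\mathbb F_2$ by
$$x(g)=i,\qquad y(g)=j,\qquad z(g)=l,\qquad h(g)=\lfloor i/2\rfloor.$$
The maps $x,y,z$ are homomorphisms, and the coboundary of $h$ is $x\cup x$. Let $\omega$ be the inflation to $G$ of the $3$-cocycle
\begin{equation}\label{omega}
\omega(g,g',g'')=(-1)^{x(g)z(g')y(g'')+z(g)z(g')z(g'')}
\end{equation}
on $P$.

\begin{lemma}\label{exists}
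There is a Hopf pair over $\Vect_G^\omega$.
\end{lemma}

\begin{proof}
Take $F=\ZZ_{15}\rtimes P_1$ and $\Gamma=P_2$. Then $G=F\Gamma$ and $S=P_0$. On $F$ we have $z=0$, so $\omega=1$ and we take $\alpha=1$. On $\Gamma$ we have $z=x$, so $\omega=(-1)^{x\cup x\cup(y+z)}$. This is the coboundary of $\beta=(-1)^{h\cup(y+z)}$.

On $P_0$ we have $z=0$, and $h,y$ form the basis dual to $a^2,b$. So $\beta$ restricts to the non-degenerate cocycle $(-1)^{h\cup y}$. Thus \eqref{mackey} holds.
\end{proof}

\begin{lemma}\label{shape}
For every Hopf pair over $\Vect_G^\omega$, we have $|S|=4$, and the images of $F$ and $\Gamma$ in $P$ are $P_1$ and $P_2$, in some order.
\end{lemma}

\begin{proof}
Let $\overline F$ and $\overline\Gamma$ be these images. A Sylow $2$-subgroup of $F$ maps isomorphically onto $\overline F$. Hence the class of \eqref{omega} is trivial on $\overline F$, and likewise on $\overline\Gamma$.

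Every $u\in cP_0$ is an involution with $\omega(u,u,u)=-1$, so the class is nontrivial on $\langle u\rangle$. Thus $\overline F$ and $\overline\Gamma$ do not meet $cP_0$. Since $P/P_0\simeq\ZZ_2^2$, each of them lies in $P_1$ or $P_2$.

As $\overline F\,\overline\Gamma=P$, we may assume that $\overline F\subseteq P_1$ and $\overline\Gamma\subseteq P_2$, and neither lies in $P_0$. Every element of $P_i\setminus P_0$ has square $a^2$. So $a^2\in\overline F\cap\overline\Gamma\subseteq P_0$.

The order of $\overline F\cap\overline\Gamma$ is $|\overline F||\overline\Gamma|/|P|$, which is the $2$-part of $|S|$. Since $|S|$ is a square, $\overline F\cap\overline\Gamma=P_0$. Hence $\overline F=P_1$ and $\overline\Gamma=P_2$. The odd part of $|S|$ is a square dividing $15$, so $|S|=4$.
\end{proof}

\subsection{Main result}
Let $B$ be the twist of $k[D_3\times D_5]$ defined by the non-degenerate $2$-cocycle on a Sylow $2$-subgroup. It is a nontrivial simple Hopf algebra \cite[Theorem 4.5]{GN}.

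We also use Natale's Jordan--H\"older theorem \cite[Theorem 1.2 and Corollary 4.4]{N3}. It attaches to each finite-dimensional Hopf algebra a well-defined multiset of simple Hopf algebras, its \emph{composition factors}. The factors of an extension are those of the normal Hopf subalgebra together with those of the quotient. The factors of the dual are the duals of the factors. In particular, all composition factors of an upper or lower semisolvable Hopf algebra are trivial.

\begin{proposition}\label{factor}
For every Hopf pair over $\Vect_G^\omega$, each of $H_1$ and $H_2$ has $B$ or $B^*$ as a composition factor.
\end{proposition}

\begin{proof}
By Lemma \ref{shape}, we may assume that $F$ and $\Gamma$ map onto $P_1$ and $P_2$. Restrict to $G_1=\ZZ_{15}\rtimes P_1$, which has index $2$ and contains $F$. The group $\Gamma\cap G_1$ lies in
$$G_0=\ZZ_{15}\rtimes P_0\simeq D_3\times D_5,$$
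which has index $2$ in $G_1$. Restrict once more, to $G_0$, now on the side of $\Gamma$. By Lemma \ref{restrict} and its mirror image, $H_1$ has a normal Hopf subalgebra $K_1$, and $K_1^*$ has a normal Hopf subalgebra $L$. The latter has a pointed model with group $G_0$ and $|S|=4$. It suffices to show that $L$ is $B$ or $B^*$.

In this model the first subgroup is $M\rtimes S$, where $M=F\cap\ZZ_{15}$ is cyclic and normal in $G_0$. Coarsen along $M$ and apply Lemma \ref{point}. In the coarsening, the Lagrangian subgroup of the regular module category is the character group $\widehat M$. It meets $U_1$ trivially, by \eqref{rank}, so $V\simeq\widehat M$.

The group $G_0$ acts by signs on the Sylow subgroups of $M$. Hence $\widehat M\simeq M$ as modules. Since $|M|$ is prime to $|G_0/M|$, we get $G'\simeq M\rtimes G_0/M\simeq G_0$. Moreover $w$ is odd and divides $4$, so $w=1$ and $|S'|=4=|F'|$. Therefore $\Gamma'=G'$, and $S'$ is a Sylow $2$-subgroup of $G'$. The two Hopf algebras of this model are $B$ and $B^*$.
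\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Consider the Hopf algebras arising from Hopf pairs over $\Vect_G^\omega$. They are semisimple of dimension $240$, and there is at least one, by Lemma \ref{exists}. By \S\ref{pairs}, this class is closed under duals and cocycle twists. By Proposition \ref{factor}, each member has a nontrivial composition factor. So no member is upper or lower semisolvable.
\end{proof}

\begin{remark}\label{sixty}
In Theorem \ref{main} one cannot prescribe which of $H$ and $H^*$ is twisted. Take the pointed model with $G=F=\mathbb A_5$, $\omega=1$ and $\Gamma\simeq\ZZ_2^2$. Then $H_1$ is the dual of Nikshych's simple twist of $k\mathbb A_5$. Twisting $H_1$ changes only $\cM_1$. Since $\mathbb A_5$ has no subgroup of index $2$ or $4$, condition \eqref{mackey} still forces $F=G$. So every twist of $H_1$ is again nontrivial and simple.
\end{remark}

\end{document}
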